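# Imperfect Analog Networks Can Complete the Second Descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Double descent was recently observed in a self-adjusting circuit of 32 edges. It appeared in the hinge loss but not in the classification error, and only under overclamping, a protocol designed to tolerate biased updates. Here we determine what becomes of it in large imperfect networks, in the limit of small labels. We prove that one number decides whether the labels can be fit. If it is below one, overclamping succeeds. If it is above one, no schedule of clamping the training data does. For a resistive classifier we then prove double descent with network size in the classification error itself, which falls to zero while every noisy label is fit. Bias splits the usual peak in two, at locations we find exactly, and limits capacity to the square root of the number of edges. Clamping on a superposition of inputs removes this limit, so the full curve survives at any size with components of fixed quality.

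## INTRODUCTION

In digital learning, test error often peaks when a model is just able to fit its training data, then falls as the model grows [1,2]. The second descent can end below the first, even when noisy labels are fit exactly [3]. Whether self-adjusting physical networks [4–6] share this property bears directly on whether they are worth enlarging.

Dillavou *et al.* [7] found a double descent peak in a Contrastive Local Learning Network (CLLN) by varying the amount of data at fixed size. The peak required overclamping [8], which suppresses the effect of a constant bias in each edge's update. Test classification error, however, only worsened with over-parameterization. The experiment left open whether an imperfect network can gain accuracy from a second descent, and whether overclamping keeps working at scale.

The closest theory is due to Guzman [9], who used replicas to compute the test error of a resistor perceptron under ideal gradient dynamics. Convergence has been proved for idealized local rules [10,11], and much larger circuits have been simulated [12]. Update offsets have long been known to cause residual error and drift [8,13]. To our knowledge, neither the interpolation threshold nor the double descent curve has been derived for a biased contrastive rule.

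Here we derive both. We show that overclamping attains the best possible threshold, and that the second descent can reach zero classification error. We also find a size limit that no clamping schedule avoids, and a change of boundary conditions that lifts it. All results are analytical, with proofs in the appendices.

## CONTRASTIVE LOCAL LEARNING NETWORKS

### Inference

A network has $P$ edges whose conductances are set by gate voltages. Let $\theta\in\mathbb R^P$ be the displacement of the gates from their initial values. Imposing input voltages $x$ produces an output $O(\theta,x)$.

Unless stated otherwise, the edges are Ohmic and the network is *balanced*: it starts with a mirror symmetry that reverses the output. Two copies of any network, with shared inputs and output $O_+-O_-$, are balanced. So is the *divider*, in which one output node is joined to $N$ pairs of inputs $\pm V_{\rm in}x_j$ by initially equal conductances. The divider has $P=2N$ edges and $N$ signed weights, and is similar to the circuit of Ref. [9].

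### Training

The free state $F$ is compared with a clamped state $C$, in which the output is held at $O+nL_0$ with $|n|\le1$. We use the imperfect rule tested against experiment in Ref. [8]:

$$\dot\theta_e=A_0\left[(\Delta V_e^F)^2-(\Delta V_e^C)^2\right]+B_e. \tag{1}$$

We take the biases $B_e$ to be independent centered Gaussians of standard deviation $B_0$, fixed in time and independent of the data.

There are $M$ training points $x_\mu$ with labels $\rho y_\mu$. The experiment used $\rho\approx2.3$ mV against $L_0\approx112$ mV [7]. We therefore take $\rho\to0$ at fixed nudge and bias, before any other limit. This is the "lazy" limit of Ref. [14]. In suitable output units, Appendix A gives

$$O(x)=\psi(x)\cdot\theta,\qquad \dot\theta=n\,\psi(x_\mu)+B \tag{2}$$

while point $\mu$ is applied. The vector $\psi(x)$ is determined by the initial network. Let $\Psi$ be the matrix with rows $\psi_\mu=\psi(x_\mu)$.

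A *schedule* is any sequence of training points, nudges and durations. It may be adaptive, and may even use knowledge of $B$. Overclamping sets $n=\operatorname{sign}\delta_\mu$ for a time proportional to $|\delta_\mu|$, where $\delta=y-\Psi\theta$ is the error. For small steps and rapid cycling through the data,

$$\dot\theta=\Psi^T\delta+\|\delta\|_1B,\qquad\theta(0)=0. \tag{3}$$

Normalizing the duration of each epoch only reparameterizes time. For the hinge loss, $\delta_\mu$ is set to zero whenever the output lies beyond its label. We use the squared loss except where stated.

## THEORETICAL RESULTS

### The interpolation threshold

Suppose the $\psi_\mu$ are linearly independent, so that a perfect network could fit any labels. Let $d_\mu$ be the distance from $\psi_\mu$ to the span of the others, and let $\lambda_\pm$ be the extreme eigenvalues of $K=\Psi\Psi^T$. Define

$$\kappa=\sqrt{\frac2\pi}\,B_0\sum_{\mu=1}^M\frac1{d_\mu},\qquad 
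\chi^2=\frac{B_0^2M}{\lambda_-}\left(1+\ln\frac{\lambda_+}{\lambda_-}\right). \tag{4}$$

Small $\chi$ ensures that no few soft modes dominate the response to bias.

**Result 1.** *Take any sequence of networks and training sets with $y\neq0$, $\chi\to0$ and $\kappa\to\kappa_\infty<\infty$. With probability tending to one:*

*(a) If $\kappa_\infty<1$, overclamping drives the training error to zero exponentially.*

*(b) If $\kappa_\infty>1$, no schedule fits the labels, and the error under Eq. (3) grows exponentially.*

Overclamping is thus optimal among all schedules with the same maximum nudge. No distribution is assumed for the data. The proof, in Appendix B, also covers nonlinear elements whenever each unbiased update is parallel to the output gradient, the approximation used for transistors in Ref. [7].

The number $\kappa$ is measurable. Standard clamping gives each point equal time and a nudge $nL_0=\eta\delta_\mu$, with $\delta_\mu$ in volts. Under Eq. (2), the training outputs stop changing when the vector of nudges equals $-MK^{-1}\Psi B$. The expected mean absolute error is then $\kappa L_0/\eta$. The error floor of standard clamping therefore predicts whether overclamping will succeed.

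Standard clamping also lets the component of $B$ orthogonal to all $\psi_\mu$ accumulate indefinitely [8]. In a divider with $N>M$, this makes the squared test error grow as $t^2$ under Eq. (2), so there is no second descent at long times.

### Double descent with network size

For the divider, Eq. (2) becomes

$$O=w\cdot x,\qquad\dot w=n\,x_\mu+b, \tag{5}$$

where each $b_j$ has standard deviation $\epsilon=\sqrt2B_0/(4A_0L_0V_{\rm in})$.

We ask the divider to infer a hidden variable $z$ from $N$ noisy sensors, a latent-variable task of the kind studied in Ref. [2]:

$$x_j=\sqrt{c/M}\,z+\xi_j,\qquad y=z+\sigma\zeta. \tag{6}$$

Here $z,\xi_j,\zeta$ are independent standard Gaussians and $c,\sigma>0$. A fraction $\arctan(\sigma)/\pi$ of the labels have the wrong sign. At fixed $M$, the network grows by connecting more sensors.

Writing $h=\sqrt{c/M}\sum_jw_j$, the output is $hz+w\cdot\xi$. The squared test error relative to $z$, and the probability of misclassifying its sign when $h>0$, are

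$$E=(1-h)^2+\|w\|_2^2,\qquad p=\frac1\pi\arctan\frac{\|w\|_2}{h}. \tag{7}$$

**Result 2.** *Let $M\to\infty$ at fixed $\gamma=N/M\ne1$ and fixed $\beta=2\epsilon^2M/\pi>0$. Under overclamping there are two transitions,*

$$\gamma_-=\frac1{1+\beta},\qquad\gamma_+=1+\beta. \tag{8}$$

*The following hold with probability tending to one, up to vanishing corrections.*

*(a) For $\gamma<\gamma_-$, training converges, $h=c\gamma/(1+c\gamma)$, and*

$$E=\frac1{1+c\gamma}+\left(\sigma^2+\frac1{1+c\gamma}\right)\frac{\gamma}{\gamma_--\gamma}. \tag{9}$$

*(b) For $\gamma_-<\gamma<\gamma_+$, $E$ diverges with training time.*

*(c) For $\gamma>\gamma_+$, every label is fit, $h=c/(1+c)$, and*

$$E=\frac1{(1+c)^2}+\frac{\sigma^2+1/(1+c)}{\gamma-1}+E_B. \tag{10}$$

*With $\kappa=\sqrt{\beta/(\gamma-1)}$, the contribution of the bias obeys*

$$\frac{\beta\sigma^2}{\gamma-\gamma_+}\le E_B\le\frac{8\pi\beta(1+\sigma^2)(\gamma-1)}{(\sqrt\gamma-1)^4(1-\kappa)^4}. \tag{11}$$

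Inserting these expressions in Eq. (7) gives the classification error. It starts at $1/2$ as $\gamma\to0$, descends to a positive minimum, and returns to $1/2$ at $\gamma_-$. It descends again from $1/2$ at $\gamma_+$, and vanishes as $\gamma^{-1/2}$ for large $\gamma$.

A sufficiently large imperfect network therefore fits all of its wrong labels and still classifies better than every under-parameterized one. Its squared error also ends lower, since Eq. (9) always exceeds $1/(1+c)$.

### A limit on size

Result 2 holds $\epsilon^2M$ fixed. With components of fixed quality, $\gamma_+$ instead grows with the amount of data. This is not special to the divider.

Consider any network in the small-label limit, with outputs $\phi_\mu\cdot\theta$ measured from their initial values and linearly independent $\phi_\mu$. Let clamping point $\mu$ with $n=\pm1$ give $\dot\theta=U_{\mu\pm}+B$. The vectors $U_{\mu\pm}$ are arbitrary but independent of $B$, so they may include transistor nonlinearity, finite nudges and twin-network mismatch.

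**Result 3.** *(a) If $\|U_{\mu\pm}\|_2\le U$ and $M\ge2$, the probability that some schedule of these clamps fits given nonzero labels is at most*

$$4\left[\frac{4.34\,U}{B_0(M-1)}\right]^{M-1}. \tag{12}$$

*(b) For the divider at fixed $\epsilon$, with standard Gaussian inputs and independent labels $\pm1$, the capacity as $N\to\infty$ is*

$$M^*\simeq\frac{\sqrt{\pi N/2}}{\epsilon}\ \ \text{(squared loss)},\qquad M^*\simeq\frac{\sqrt{2\pi N}}{\epsilon}\ \ \text{(hinge loss)}. \tag{13}$$

*That is, at a fixed ratio $M/M^*<1$ overclamping reaches zero loss, and at a fixed ratio above one no schedule does, with probability tending to one.*

If no voltage drop exceeds $V$, Eq. (1) gives $U\le A_0V^2\sqrt P$. In this regime, capacity therefore grows at most as $\sqrt P$ in any architecture. The reason is that updates from different data points largely cancel, while the bias adds coherently.

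The second descent is delayed but not lost. On the task of Eq. (6), overclamping at fixed $\epsilon$ gives $p\to0$ when $M\to\infty$ and $N/M^2\to\infty$ (Appendix C).

### Pooled overclamping

The bound assumes that training points are applied one at a time. In an Ohmic network $\psi(x)$ is linear in $x$, so they can be applied together. During one pass with learning switched off, accumulate

$$\bar x=\frac{1}{\|\delta\|_2}\sum_\mu\delta_\mu x_\mu$$

at the input terminals. Then apply $\bar x$ with $n=1$ for a time proportional to $\|\delta\|_2$. We call this *pooled overclamping*. It replaces Eq. (3) by

$$\dot\theta=\Psi^T\delta+\|\delta\|_2B. \tag{14}$$

The useful update is unchanged, but the bias acts for a time shorter by a factor of up to $\sqrt M$.

**Result 4.** *Under pooled overclamping, Result 2 holds at any fixed $\epsilon>0$, with $\beta=\epsilon^2$.*

Capacity is then $N/(1+\epsilon^2)$, again proportional to size. The mean square of the pooled input is at most $\lambda_+/N$, which stays bounded. No edge is modified and no bias is measured.

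The cost is an accumulator at each input and one for $\|\delta\|_2^2$. This is modest only when edges greatly outnumber inputs. A constant offset in $\bar x$ cancels if alternate passes reverse both $\delta$ and $n$, as in chopper stabilization [15].

## DIGITAL COMPARISON

As $\beta\to0$, Eqs. (9)–(11) reduce to the known behavior of ridgeless regression [2]. Below the first transition, the variance term in Eq. (9) is that of a digital model with $1+\beta$ times as many parameters. The second transition lies at

$$N=M^*+\frac2\pi\epsilon^2M^{*2}. \tag{15}$$

Since a digital model has $M^*=N$, Eq. (15) gives the effective parameter count that Ref. [7] proposed as a benchmark. For the hinge loss, the digital capacity is $2N$ [16,17]. Equation (13) preserves the factor of two between the losses but changes the exponent of $N$.

Guzman [9] found that the bounded weights of a resistor perceptron also delay interpolation. At fixed capacity parameter in that model, the shift in $\gamma$ is independent of size, and it vanishes for small labels. The shift derived here persists for small labels and grows with size.

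For scale, take $A_0\approx2.5\times10^3\ (\mathrm{V\,s})^{-1}$ and $B_0\approx2$ V/s [8], with $L_0\approx0.11$ V [7] and $V_{\rm in}=0.1$ V. Then $\epsilon\approx0.025$, and $\beta$ reaches one near $M=2500$. Pooling would give $\beta\approx6\times10^{-4}$ at every size.

## DISCUSSION

We have shown that a local rule with a finite nudge and uncorrected biases can produce a complete double descent in classification error. Overclamping is the best possible schedule for reaching zero training error. Its capacity nevertheless grows only as the square root of network size, and pooling restores linear growth in the divider.

These results have a definite scope. They concern constant Gaussian biases and small gate displacements. In a real circuit, the runaway between $\gamma_-$ and $\gamma_+$ would be cut off by gate limits. The test error is derived for the divider under squared loss, while for the hinge loss we obtain only the capacity. We do not claim to explain the peak position in the 32-edge experiment.

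Two predictions can be tested directly. The error floor of standard clamping should locate the overclamping threshold through $\kappa=1$. In a divider, $\gamma_+-1$ should scale as $M/L_0^2$. It remains open whether large gate displacements let a network reshape its own sensitivities enough to escape the square-root limit.

## Appendix A: Learning Rule

Let $G_e=G_e(0)+S\theta_e$. Let $u_e$ be the drop across edge $e$ when the inputs are grounded and a unit voltage is imposed across the output. Superposition gives $\Delta V_e^C=\Delta V_e^F+nL_0u_e$, so Eq. (1) is exactly

$$\dot\theta_e=n\psi_e-n^2A_0L_0^2u_e^2+B_e,\qquad\psi_e=-2A_0L_0u_e\Delta V_e^F. \tag{A1}$$

Reciprocity gives $\partial O/\partial\theta_e=-SRu_e\Delta V_e^F$, where $R$ is the output resistance. Hence $\nabla_\theta O$ is a positive multiple of $\psi$, with a factor independent of $x$. We absorb this factor into the output units.

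In a balanced network, the mirror symmetry permutes the edges by an involution $J$, with $O(J\theta,x)=-O(\theta,x)$. At $\theta=0$ it follows that $O=0$ and $J\psi=-\psi$, whereas the vector $(u_e^2)$ is even under $J$. That vector is therefore orthogonal to $\psi(x)$ for every $x$, and does not affect outputs at first order.

Now scale $\theta$ and $\delta$ by $\rho$. The overclamping vector field is locally Lipschitz and converges on bounded sets as $\rho\to0$. Its solutions thus converge on bounded time intervals. Dropping the invisible even term gives Eqs. (2) and (3).

For the divider, $O=V_{\rm in}\sum_j(G_{j+}-G_{j-})x_j/\sum_eG_e$. Subtracting the two updates in each pair gives

$$\dot\theta_{j+}-\dot\theta_{j-}=4A_0L_0V_{\rm in}\,n\,x_j+B_{j+}-B_{j-},$$

which is Eq. (5) after rescaling. This identity is exact at any label size, and the total conductance only rescales the output. The impossibility statements for the divider therefore hold at any label size, provided no gate reaches a limit.

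## Appendix B: Overclamping Threshold

We treat Eqs. (3) and (14) together. Let $\|\cdot\|$ be any norm with $\|u\|\le H\|u\|_2$. Thus $H=\sqrt M$ for overclamping and $H=1$ for pooling. Consider

$$\dot\theta=\Psi^T\delta+\|\delta\|\,b,\qquad b\sim\mathcal N(0,\epsilon^2I).$$

Allow $K$ to be singular, with pseudoinverse $K^+$ and extreme nonzero eigenvalues $\lambda_\pm$. Set

$$g=K^+\Psi b,\qquad a=K^+y,\qquad\delta_0=y-Ka,$$

$$\kappa=\mathrm E\|g\|,\qquad\ell=\frac{\epsilon H}{\sqrt{\lambda_-}},\qquad\Lambda=1+\ln\frac{\lambda_+}{\lambda_-},\qquad\chi=\ell\sqrt\Lambda.$$

For invertible $K$, the variance of $g_\mu$ is $\epsilon^2(K^{-1})_{\mu\mu}=\epsilon^2/d_\mu^2$. These definitions then agree with Eq. (4) for the $\ell_1$ norm and $\epsilon=B_0$. The error obeys

$$\dot\delta=-K\delta-\|\delta\|Kg. \tag{B1}$$

The argument combines the small-gain method [18] with Gaussian chaining. We use two standard facts [19]. An $\ell$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $t$ with probability at most $2e^{-t^2/2\ell^2}$. The maximum of $m$ such functions, each of mean $\kappa$, has mean at most $\kappa+\ell\sqrt{2\ln m}$. Throughout, $\chi\to0$ and $\kappa$ is bounded, so in particular $\|g\|-\kappa\to0$ in probability.

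**Step 1: A uniform bound on the feedback.** Let $\mathcal F$ be the set of functions on $[\lambda_-,\lambda_+]$ with $|F|\le1$ and $|\lambda F'(\lambda)|\le3$. Define

$$\Gamma=\sup_{F\in\mathcal F}\|F(K)g\|.$$

We claim that $\Gamma-\kappa\to0$ in probability.

Starting at $\ln\lambda_-$, cover the range of $\ln\lambda$ by at most $2^k\Lambda$ consecutive intervals of length $2^{-k}$. Let $\Gamma_k$ be the maximum of $\|\varsigma(K)g\|$ over functions $\varsigma$ equal to $\pm1$ on each interval.

The components of $g$ in an eigenbasis of $K$ are independent centered Gaussians. Each $\varsigma(K)g$ therefore has the same law as $g$, and its norm is $\ell$-Lipschitz in $b/\epsilon$. Hence

$$\mathrm E\Gamma_k\le\kappa+\chi\sqrt{2^{k+1}\ln2}.$$

By convexity, any step function $F$ on these intervals satisfies $\|F(K)g\|\le\Gamma_k\sup|F|$.

For $F\in\mathcal F$, let $F_k$ take the value of $F$ at the left end of each interval. Then $|F_j-F_{j-1}|\le3\cdot2^{-j}$. Telescoping gives $\Gamma\le\Gamma_k+3\sum_{j>k}2^{-j}\Gamma_j$, so

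$$\mathrm E\Gamma\le(1+3\cdot2^{-k})\kappa+10\cdot2^{k/2}\chi.$$

Let $\chi\to0$ and then $k\to\infty$. Since $\Gamma\ge\|g\|$, we get $\mathrm E\big|\Gamma-\|g\|\big|\to0$, which proves the claim.

**Step 2: Convergence when $\Gamma<1$.** Put $q=(1+\Gamma)/2$ and $\nu=(1-q)\lambda_-$. Take two solutions of Eq. (B1) whose difference $v=\delta-\tilde\delta$ lies in the range of $K$. Write $m=\|\delta\|-\|\tilde\delta\|$, so that $|m|\le\|v\|$. Then

$$v(t)=e^{-Kt}v(0)-\int_0^tm(t-t')\,Ke^{-Kt'}g\,dt'.$$

Let $W(t)=\sup_{t'\le t}e^{\nu t'}\|v(t')\|$. Multiplied by $e^{\nu t}$, the integral equals $(W/q)F(K)g$, where

$$F(\lambda)=q\lambda\int_0^tf(t')e^{-(\lambda-\nu)t'}dt'$$

for some $|f|\le1$. Because $\lambda/(\lambda-\nu)\le1/q\le2$, we have $|F|\le1$ and $|\lambda F'|\le1+1/q\le3$. Thus $F\in\mathcal F$, and

$$W\le H\|v(0)\|_2+\frac\Gamma qW,\qquad\text{so}\qquad\|v(t)\|\le\frac{2H\|v(0)\|_2}{1-\Gamma}e^{-\nu t}. \tag{B2}$$

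If $K$ is invertible, take $\tilde\delta=0$. The error decays exponentially, which proves Result 1(a). The total learning time satisfies

$$T=\int_0^\infty\|\delta\|\,dt\le\frac{4H\|y\|_2}{\lambda_-(1-\Gamma)^2}. \tag{B3}$$

If $K$ is singular, take $\tilde\delta(t)=\delta(t+t_0)$ with $0\le t_0\le1$. Equation (B2) shows that $\delta(t)$ is Cauchy. It converges to a fixed point, which satisfies $\delta=\delta_0-\|\delta\|g$.

**Step 3: Failure when $\kappa>1$.** Define

$$D=\min_{u\in\operatorname{span}(a,\delta_0)}\|g-u\|.$$

For fixed $u$, symmetry and the triangle inequality give

$$\mathrm E\|g-u\|=\tfrac12\mathrm E\left(\|g-u\|+\|g+u\|\right)\ge\kappa.$$

A minimizer has $\|u\|\le2\|g\|$, which is at most $2\kappa+1$ with probability tending to one. That ball has dimension at most two, so for any fixed mesh it has a net of bounded size. Concentration at each net point gives $D\ge\kappa-o(1)$.

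Any schedule of total duration $T$ produces $\theta=\Psi^T\alpha+Tb$, where $\alpha_\mu$ is the integrated nudge on point $\mu$. In particular $\|\alpha\|_1\le T$. For invertible $K$, fitting $y\ne0$ requires $T>0$ and $\alpha=a-Tg$. Then $T\ge\|a-Tg\|_1\ge DT$, which is impossible if $D>1$.

For Eq. (B1) with $K$ of any rank, set $\alpha=\int_0^t\delta\,dt'$ and $T=\int_0^t\|\delta\|\,dt'\ge\|\alpha\|$. Integration gives

$$\alpha=t\delta_0+a-Tg-K^+\delta(t).$$

Hence $\|K^+\delta\|\ge(D-1)T$. If $D>1$, then $\dot T=\|\delta\|\ge CT$ for some $C>0$. So $T$, $\delta$ and $\theta$ grow exponentially, which completes Result 1(b).

**Finite networks and labels.** The criteria $\Gamma<1$ and $D>1$ are deterministic and apply at any size. The bound $\Gamma\le H\|g\|_2$ makes the first easy to check.

For invertible $K$, both criteria also hold at small nonzero $\rho$. While $\|\theta\|_2\le r$, the exact dynamics add a term $O(r\|\delta\|)$ to Eq. (B1). This adds $O(r)$ to $\Gamma/q$ in Eq. (B2). For small $r$ the decay persists, and gives $\|\theta\|_2=O(\rho)<r$. Similarly, a schedule that stays in this ball and fits the labels must obey $T\ge(D-O(r))T$.

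**Nonlinear elements.** Suppose $\psi_\mu=r_\mu\nabla_\theta O(x_\mu)$ with $r_\mu>0$ depending on $\mu$. Divide row $\mu$ of $\Psi$ by $\sqrt{r_\mu}$, and multiply $y_\mu$, $\delta_\mu$ and $\alpha_\mu$ by $\sqrt{r_\mu}$. The proof then applies with the norm $\sum_\mu|u_\mu|/\sqrt{r_\mu}$. The formula for $\kappa$ in Eq. (4) is unchanged, and $\chi$ is computed from the rescaled matrix with $H^2=\sum_\mu1/r_\mu$.

## Appendix C: Test Error

Here $\Psi=X$ is the matrix of inputs, and all limits are in probability. Put $\omega^2=2M/\pi$ for overclamping and $\omega^2=1$ for pooling. In both cases $\beta=\omega^2\epsilon^2$ and $H^2\le\pi\omega^2/2$, so one argument proves Results 2 and 4.

We use standard properties of $\mathcal W=\Xi\Xi^T$, where $\Xi$ is a $k\times m$ standard Gaussian matrix, $k\to\infty$, and $k/m$ is bounded below one [20,21]. Its extreme eigenvalues are asymptotic to $(\sqrt m\pm\sqrt k)^2$, and

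$$\operatorname{tr}\mathcal W^{-1}\simeq\frac k{m-k},\qquad\operatorname{tr}\mathcal W^{-2}\simeq\frac{km}{(m-k)^3},\qquad u^T\mathcal W^{-1}u\simeq\frac{\|u\|_2^2}{m-k} \tag{C1}$$

for $u$ independent of $\mathcal W$.

**The transitions.** The rows of $X$ have covariance $\Sigma=I+c\gamma\,ee^T$, with $e=(1,\dots,1)/\sqrt N$. For fixed $\gamma\ne1$, both $\lambda_\pm$ are of order $M$, and $\lambda_-\ge(1-o(1))M(\sqrt\gamma-1)^2$. Hence $\chi^2=O(1/M)$. The rank-one term in $\Sigma$ does not change the traces in Eq. (C1) at leading order.

The law of $(X,y)$ is invariant under rotations of $\mathbb R^M$. Thus $\operatorname{span}(a,\delta_0,g)$ is a uniformly random subspace of bounded dimension. The law of large numbers gives

$$\|u\|=(1+o(1))\,\omega\|u\|_2 \tag{C2}$$

uniformly on that subspace. Since $\|g\|_2^2\simeq\epsilon^2\operatorname{tr}K^+$,

$$\kappa^2\to\frac{\beta\gamma}{1-\gamma}\quad(\gamma<1),\qquad\kappa^2\to\frac\beta{\gamma-1}\quad(\gamma>1).$$

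Appendix B, applied conditionally on the data, now gives Eq. (8), convergence outside $[\gamma_-,\gamma_+]$, and part (b).

**Below $\gamma_-$.** The population regression vector is $w_*=\sqrt{c\gamma}\,e/(1+c\gamma)$. The residual $y-Xw_*$ is Gaussian, independent of $X$, and has variance $\tau^2=\sigma^2+1/(1+c\gamma)$. Also,

$$E=\frac1{1+c\gamma}+(w-w_*)^T\Sigma(w-w_*).$$

With $s=\|\delta\|$, the fixed point is $w=X^+y+s(X^TX)^{-1}b$. Since $\delta_0\perp g$ and $\|\delta_0\|_2^2\simeq(M-N)\tau^2$, Eq. (C2) gives

$$s^2\simeq\frac{\omega^2(M-N)\tau^2}{1-\kappa^2}.$$

The residual and $b$ are independent and isotropic, so their cross term vanishes. Equation (C1) then yields

$$(w-w_*)^T\Sigma(w-w_*)\to\frac{\tau^2\gamma}{1-\gamma}+\frac{\beta\tau^2\gamma}{(1-\gamma)^2(1-\kappa^2)}=\frac{\tau^2\gamma}{\gamma_--\gamma}.$$

Both random contributions to $e\cdot(w-w_*)$ are $O(M^{-1/2})$. Thus $h=\sqrt{c\gamma}\,e\cdot w\to c\gamma/(1+c\gamma)$, which proves part (a).

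**Above $\gamma_+$.** The final weights satisfy $Xw=y$ and $w=X^T\alpha+Tb$. Therefore

$$w=X^TK^{-1}y+Tb_\perp,$$

where $b_\perp$ is the projection of $b$ onto $\ker X$.

Write $K=\mathcal W+x_0x_0^T$ with $x_0=Xe$. The matrix $\mathcal W$ is of the form above, with $k=M$ and $m=N-1$, and is independent of $(x_0,y)$. By Eq. (C1) and polarization,

$$x_0^T\mathcal W^{-1}x_0\simeq\frac{1+c\gamma}{\gamma-1},\qquad x_0^T\mathcal W^{-1}y\simeq\frac{\sqrt{c\gamma}}{\gamma-1},\qquad y^T\mathcal W^{-1}y\simeq\frac{1+\sigma^2}{\gamma-1}.$$

The Sherman–Morrison formula gives

$$\sqrt{c\gamma}\,x_0^TK^{-1}y\to\frac c{1+c},\qquad y^TK^{-1}y\simeq\frac{\sigma^2+1/(1+c)}{\gamma-1}. \tag{C3}$$

By Eq. (B3), the bias changes $h$ by $O(T\epsilon\sqrt\gamma)=O(M^{-1/2})$. This proves Eq. (10), with

$$E_B=T^2\|b_\perp\|_2^2\simeq T^2\epsilon^2M(\gamma-1).$$

Inserting Eq. (B3) gives the upper bound in Eq. (11).

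For the lower bound, use $T\ge\|\alpha\|=\|a-Tg\|$. Independence of $b$ gives $a\cdot g=o(\|a\|_2\|g\|_2)$, so Eq. (C2) implies

$$T^2(1-\kappa^2)\ge(1-o(1))\,\omega^2\|a\|_2^2.$$

The vector $\zeta$ of label noise is independent of $X$ and the hidden variables. Hence $\zeta\cdot a\simeq\sigma\operatorname{tr}K^{-1}\to\sigma/(\gamma-1)$. By Cauchy–Schwarz, $M\|a\|_2^2\ge\sigma^2/(\gamma-1)^2-o(1)$. Therefore

$$E_B\ge\frac{\beta\sigma^2}{(\gamma-1)(1-\kappa^2)}-o(1)=\frac{\beta\sigma^2}{\gamma-\gamma_+}-o(1),$$

which completes part (c).

**Fixed $\epsilon$ without pooling.** If $N/M^2\to\infty$, then $\Gamma\le\sqrt M\|g\|_2=O(M/\sqrt N)\to0$. Equation (B3) gives $T=O(M/N)$. Thus $E_B=O(M^2/N)\to0$, and the bias changes $h$ by $O(\gamma^{-1/2})$. The derivation of Eq. (C3) remains valid as $\gamma\to\infty$. Hence $h\to c/(1+c)$, $\|w\|_2\to0$ and $p\to0$.

## Appendix D: Capacity

**Any network.** Let $\theta_*\ne0$ be the minimum-norm displacement that fits the labels. Let $\Pi$ project onto the part of $\operatorname{span}(\phi_\mu)$ orthogonal to $\theta_*$, which has dimension $k=M-1$. Every fitting displacement satisfies $\Pi\theta=0$.

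Dividing by the total duration, a successful schedule must place $-\Pi B$ in the convex hull of $0$ and the $2M$ vectors $\Pi U_{\mu\pm}$. Each point of this hull lies in a simplex formed by $0$ and at most $k$ of those vectors. To see this, take a basic solution of the linear program that minimizes the sum of the nonnegative coefficients.

There are at most $4^M$ such simplices, each of volume at most $U^k/k!$. The density of $\Pi B$ never exceeds $(2\pi B_0^2)^{-k/2}$. Multiplying these bounds and using $k!\ge(k/\mathrm e)^k$ gives Eq. (12), since $4\mathrm e/\sqrt{2\pi}<4.34$.

**Divider with squared loss.** Let $M$ be proportional to $\sqrt N$. Then $K/N\to I$ in operator norm. Hence $d_\mu\simeq\sqrt N$ uniformly, $\chi\to0$, and $\kappa\simeq\epsilon M\sqrt{2/(\pi N)}$. Result 1 gives the first capacity in Eq. (13).

**Divider with hinge loss.** Suppose $\epsilon M/\sqrt{2\pi N}\to\kappa_h\in(0,\infty)$. Let $Y$ have rows $Y_\mu=y_\mu x_\mu$, which are standard Gaussian. Write $YY^T/N=I+Q$, where $\|Q\|_{\rm op}\to0$.

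Given $b$, the entries of $v=Yb/N$ are independent centered Gaussians with standard deviation $\|b\|_2/N\simeq\epsilon/\sqrt N$. With $v_-$ the negative part of $v$,

$$\|v_-\|_1\to\kappa_h,\qquad\sqrt M\|v\|_2\to\sqrt{2\pi}\,\kappa_h.$$

Put $f=(1-Yw)_+$, $s=\|f\|_1$ and $r=\sqrt M\|f\|_2$. Overclamping is $\dot w=Y^Tf+sb$. After rescaling time by $N$, we have $\dot f_\mu=-f_\mu-(Qf)_\mu-sv_\mu$ where $f_\mu>0$, and $\dot f_\mu=0$ at almost all other times. Thus, almost everywhere,

$$\dot s\le-(1-\|v_-\|_1)\,s+\|Q\|_{\rm op}\,r,$$

$$\dot r\le-(1-\|Q\|_{\rm op})\,r+\sqrt M\|v\|_2\,s.$$

If $\kappa_h<1$, then for large $N$ the combination $s+(1-\kappa_h)r/(2\sqrt{2\pi})$ decays exponentially. The hinge loss therefore tends to zero.

Conversely, any schedule gives $w=Y^T\alpha+Tb$ with $\|\alpha\|_1\le T$. Suppose it classifies every training point correctly, so that $Yw>0$ and $T>0$. Let $\iota$ be the indicator vector of $\{\mu:v_\mu<0\}$. Summing the inequalities over this set gives

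$$T\|v_-\|_1\le\iota^T(I+Q)\alpha\le T\|(I+Q)\iota\|_\infty. \tag{D1}$$

Entry $\mu$ of $(I+Q)\iota$ is

$$\frac{\iota_\mu\|Y_\mu\|_2^2}{N}+\frac{Y_\mu\cdot\sum_{\mu'\ne\mu}\iota_{\mu'}Y_{\mu'}}{N}.$$

The first term is at most $1+o(1)$ uniformly. Given $b$ and the other rows, the second is a centered Gaussian. Its standard deviation is at most $2\sqrt{M/N}$ whenever those rows have operator norm at most $2\sqrt N$, which holds for all $\mu$ with probability tending to one.

A union bound now gives $\|(I+Q)\iota\|_\infty\le1+o(1)$. Equation (D1) then forces $\kappa_h\le1$, which proves the second capacity in Eq. (13).
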